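\documentclass[aps,prb,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ph}{\varphi}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Incomplete destructive interference in the Kagom\'e antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tunneling of a hexagon of spins between two coplanar ground states of the Kagom\'e Heisenberg antiferromagnet is calculated for large spin $s$, with every spin of the infinite lattice allowed to fluctuate. For half-odd-integer $s$ the two tunneling paths have been believed to cancel exactly. It is shown that they do not. The zero-point spin waves carry a Berry phase of their own, which remains finite as $s\to\infty$ and changes the interference factor from $\cos 3\pi s$ to $\cos\pi(3s+\delta)$. Both $\delta$ and the tunneling barrier are obtained as single integrals over honeycomb-lattice Green's functions. We prove that the integral for $\delta$ lies strictly between $0$ and $1/3$; its value is $0.044$. The anharmonic soft modes do not alter this phase, because their leading Hamiltonian can be made real. The amplitude for half-odd-integer spin is therefore asymptotically $\tan\pi\delta\simeq0.14$ times that for the neighboring integer spin, and both decay as $\exp(-4.06\sqrt s)$ to leading order. For straight loops the phase shift grows in proportion to the length.
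\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group of spins can pass between two classical ground states along two paths related by symmetry. The two amplitudes have equal modulus and differ by a Berry phase, and if that phase is an odd multiple of $\pi$, tunneling is suppressed completely~\cite{LDG92,vDH92}. In some systems this value is enforced by Kramers' theorem. In others it is found only by evaluating the phase on the classical path, and one must ask whether it survives quantum fluctuations. The classical phase is of order $s$, so its first correction is of order unity and need not disappear in the classical limit.

An example of the second kind is the ``weathervane'' rotation of a hexagon in the Kagom\'e antiferromagnet. Von Delft and Henley~\cite{vDH93} held all other spins fixed and represented their fluctuations by an estimated static barrier. They found a tunnel splitting $\Delta$ with leading exponent $-5.6\sqrt s$ for integer $s$, and $\Delta=0$ for half-odd-integer $s$. They proposed, as an extension, to integrate out the whole lattice. C\'epas and Ralko~\cite{CR11} later computed the barrier numerically on lattices of up to 972 sites (see also \cite{RCC93,LLC26}), and their parabolic fit gives the exponent $-3.9\sqrt s$. They kept the classical Berry phase, and so again found $\Delta=0$ for half-odd-integer $s$. To our knowledge the fluctuation correction to this phase has not been calculated.

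In this paper we integrate out the spin waves of the infinite lattice analytically, keeping the term linear in the angular velocity of the hexagon as well as the static barrier. We find that this term does not vanish. {\em The cancellation for half-odd-integer spin is lifted, and the splitting has the same exponential order for both kinds of spin.} We also obtain the exact one-loop barrier, and with it the exact coefficient of $\sqrt s$ in the exponent. Fluctuation-induced phases are known in simpler tunneling problems: Chiolero and Loss~\cite{CL98} found one for antiferromagnetic rings in a strong field, and Garg {\em et al.}~\cite{GKPS03} treated the $1/s$ terms for a single spin. The additional difficulties here are the infinite number of modes and the presence of a whole band of zero frequency.

Our calculation is a steepest-descent expansion, with errors estimated by power counting. As in \cite{vDH93,CR11}, the tunneling is taken to follow the weathervane path. The bounds on the resulting integral for the phase shift are proved rigorously. We do not determine the prefactor of the exponential, which is common to the two paths.

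Section~\ref{kag} defines the tunneling event. Section~\ref{det} derives general one-loop expressions for the barrier and the Berry phase, and section~\ref{chan} reduces them to lattice Green's functions. The soft modes are treated in section~\ref{soft}. Section~\ref{hex} deals with the hexagon and contains our main result, eqs.~(\ref{main}) and~(\ref{ratio}). Longer loops are considered in section~\ref{line}. Three appendices give the Green's function algebra, the proof of the bounds, and numerical values.

\section{The Kagom\'e antiferromagnet}
\label{kag}

With $\hbar=1$, the Hamiltonian is
\begin{equation}
H=J\sum_{\langle ij\rangle}\bm S_i\cdot\bm S_j=\frac J2\sum_\alpha\bm L_\alpha^2+{\rm const},
\qquad \bm L_\alpha=\sum_{i\in\alpha}\bm S_i .
\end{equation}
The triangles $\alpha$ are the vertices of a honeycomb lattice, whose two sublattices we call up and down, and the spins sit on its bonds. Zero-point motion selects the coplanar ``Potts'' states, in which each triangle contains three spin directions A, B, C at $120^\circ$~\cite{CHS92,HKB92,RCC93}.

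\subsection{Weathervane loops}

Take a closed loop of $\ell$ spins that alternate between A and B, and choose the $\bm z$-axis along C. The loop can be turned about $\bm z$ by any angle $\ph$ at no classical cost, and $\ph=\pm\pi$ is another Potts state. We call the $\ell$ triangles through which the loop passes {\em ring} triangles. The third spin of a ring triangle is a {\em leg}, and the other triangle containing that leg is an {\em outer} triangle. For the loops considered here, these $2\ell$ triangles are all distinct.

We write $\Delta$ for twice the modulus of the tunneling matrix element between the two Potts states. It is the tunnel splitting when selection among Potts states is ignored, as in \cite{vDH93,CR11}.

The barrier is of order $Js$ and the moment of inertia is of order $1/J$, so the angular velocity during tunneling is of order $Js^{1/2}$. This is small compared with the spin-wave frequencies $Js$, which permits an adiabatic expansion~\cite{vDH93,DS98}.

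\subsection{Rotating frame}

Let
\begin{equation}
Q=\half\sum_{\alpha\in{\rm ring}}L^z_\alpha=\sum_{\rm loop}S^z_i+\half\sum_{\rm legs}S^z_i .
\end{equation}
The operator $e^{-i\ph Q}$ turns the loop spins by $\ph$ and turns each leg about its own axis by $\ph/2$. The half angle is chosen so that the square can be completed. In a frame rotating with real-time angular velocity $\Omega$, one has exactly
\begin{equation}
\label{rot}
e^{i\ph Q}He^{-i\ph Q}-\Omega Q=\frac J2\sum_\alpha\Bigl(\widetilde{\bm L}_\alpha-\chi_\alpha\frac{\Omega}{2J}\bm z\Bigr)^2-\frac{\ell\,\Omega^2}{8J},
\end{equation}
where $\widetilde{\bm L}_\alpha=e^{i\ph Q}\bm L_\alpha e^{-i\ph Q}$, and $\chi_\alpha$ is $1$ on ring triangles and $0$ elsewhere.

Classically, every square in eq.~(\ref{rot}) vanishes when the loop spins tilt to a polar angle $\theta$ given by
\begin{equation}
\label{tilt}
m\equiv\cos\theta=-\half+\frac{\Omega}{4Js},
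\end{equation}
and all other spins keep their directions. Expand about this solution, writing $\bm S_i\simeq s(\bm n_i+x_i\bm e^x_i+y_i\bm e^y_i)$ with $[x_i,y_i]=i/s$. At $\ph=0$ we take $\bm e^y_i$ to be the common normal of the spin plane and $\bm e^x_i=\bm e^y_i\times\bm n_i$. At other angles these vectors are carried along by $e^{-i\ph Q}$. With $u_i=(x_i,y_i)$, the quadratic Hamiltonian is
\begin{equation}
\label{H2}
H_2=\half Js^2|Ru|^2,\qquad (Ru)_\alpha=\sum_{i\in\alpha}(x_i\bm e^x_i+y_i\bm e^y_i).
\end{equation}
It is a sum of squares of Hermitian linear operators, so no ordering ambiguity arises. The use of triangle spins and of the matrix $R$ follows \cite{MC98,RRL18}.

After a full turn, since $\ell$ is even,
\begin{equation}
\label{hol}
e^{-2\pi iQ}=e^{-i\pi\ell s}\,(-1)^{n_{\rm legs}},
\end{equation}
where $n_{\rm legs}$ is the number of spin deviations on the legs. The first factor is the classical Berry phase of \cite{vDH93}.

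\subsection{Effective loop Lagrangian}

Integrating out $u$ gives a Euclidean Lagrangian of the form
\begin{equation}
\label{Leff}
{\cal L}=\frac{\ell}{8J}\dot\ph^2+Js\,E(\ph)+i\Bigl[\frac{\ell s}{2}-\mu(\ph)\Bigr]\dot\ph ,
\end{equation}
where $E$ and $\mu$ are of order unity. The term $\mu$ is the one omitted in earlier work.

Time reversal, combined with a spin rotation by $\pi$ about the normal of the plane, maps $\ph$ to $-\ph$. It makes the amplitudes of the two instantons, $0\to\pi$ and $0\to-\pi$, complex conjugates of each other, but it does not fix their phase. Adding them gives
\begin{equation}
\label{cos}
\Delta=\Delta_0\Bigl|\cos\pi\Bigl(\frac{\ell s}{2}+\delta\Bigr)\Bigr|,\qquad
\delta=-\frac1{2\pi}\int_0^{2\pi}\mu\,d\ph ,
\end{equation}
where $\Delta_0$ is the value that $\Delta$ would have if the two amplitudes were in phase.

\section{The fluctuation determinant}
\label{det}

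In sections \ref{det} and \ref{chan}, frequencies are measured in units of $Js$. Let $\epsilon$ be the matrix that acts on each $u_i$ as $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The Gaussian action is $\frac s2\int d\tau\,(iu^T\epsilon\dot u+|Ru|^2)$, and its path integral is
\begin{equation}
\label{T}
\det(1+\cT)^{-1/2},\qquad
\cT(\tau,\tau')=\frac i2\sgn(\tau-\tau')\,R(\tau)\,\epsilon\,R(\tau')^T .
\end{equation}

\subsection{Absence of a hidden sign}

An overlooked factor $-1$ would interchange integer and half-odd-integer spins, so we first state the operator meaning of eq.~(\ref{T}). Decouple the squares in $H_2$ by a Gaussian field. The remaining time-ordered exponential is linear in $u$ and can be disentangled exactly, because all commutators are numbers. Averaging over the field shows that eq.~(\ref{T}) is the Weyl symbol of the evolution operator at $u=0$. This is a positive multiple of the trace of the evolution operator times the parity of the total number of spin deviations.

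For a slow full turn, the evolution operator is a multiple of $|\psi_f\rangle\langle\psi_i|$. Here $\psi_i$ is the Gaussian vacuum, which has even parity, and $\psi_f=(-1)^{n_{\rm legs}}\psi_i$ is the same state seen from the final frame. The trace thus contains the factor $\langle\psi_i|(-1)^{n_{\rm legs}}|\psi_i\rangle$. This is proportional to the Wigner function of the legs at the origin, and is positive. By eq.~(\ref{hol}), the phase of eq.~(\ref{T}) is therefore exactly the phase to be added to $-\pi\ell s$.

\subsection{Terms linear in the velocity}

There are two such terms. One comes from the time dependence of $R$, and one from the tilt~(\ref{tilt}).

For the first, set $m=-\half$. Then $\cT$ is $i$ times a real symmetric kernel. Its off-diagonal blocks connect up triangles only to down triangles. Taken alone, they have a spectrum symmetric about zero and give a positive determinant. The phase therefore comes entirely from the diagonal blocks $\cT_{\alpha\alpha}$.

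Let $O(\ph)$ denote rotation about $\bm z$, and put $(\epsilon_i)^{ab}=\epsilon^{abc}n_i^c$, with $\bm n_i$ taken at $\ph=0$. A spin whose frame turns by $\ph_i$ contributes $O(\ph_i(\tau))\,\epsilon_i\,O(\ph_i(\tau'))^T$ to $R\epsilon R^T$. The three matrices $\epsilon_i$ of a triangle add to zero, so only ring and outer triangles have diagonal blocks. With $\vartheta=\ph(\tau)-\ph(\tau')$, and $\epsilon_z$ the matrix of a leg, these blocks are
\begin{equation}
\epsilon_z[O(\vartheta/2)-O(\vartheta)]\simeq-\half\vartheta P_\perp\ \ \text{(ring)},\qquad
\epsilon_z[O(\vartheta/2)-1]\simeq\half\vartheta P_\perp\ \ \text{(outer)},
\end{equation}
where $P_\perp$ projects transverse to $\bm z$. The Fourier transform of $|\tau|$ is $-2/\nu^2$, so at frequency $\nu$
\begin{equation}
\label{diag}
\cT_{\alpha\alpha}=\pm\frac{i\dot\ph}{2\nu^2}P_\perp\qquad(+\text{ ring},\ -\text{ outer}).
\end{equation}

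These blocks are already of first order in $\dot\ph$, and can be treated as a perturbation of the static problem. For fixed $\ph$,
\begin{equation}
{\cal G}\equiv(1+\cT)^{-1}=1-R\,\cK^{-1}R^T,\qquad \cK=\nu\epsilon+R^TR .
\end{equation}
The first-order change of $\ln\det(1+\cT)$ per unit time is $\frac i2\dot\ph\int\frac{d\nu}{2\pi}Z$, where
\begin{equation}
Z=\frac1{\nu^2}\Bigl[\sum_{\rm ring}\tr P_\perp{\cal G}_{\alpha\alpha}-\sum_{\rm outer}\tr P_\perp{\cal G}_{\alpha\alpha}\Bigr].
\end{equation}

For the second term, $\Omega=i\dot\ph$ in imaginary time, so that $m+\half=i\dot\ph/4$ in the static determinant. Comparison with eq.~(\ref{Leff}) gives
\begin{equation}
\label{Emu}
E=\frac12\int_{-\infty}^\infty\frac{d\nu}{2\pi}\ln\frac{\det\cK(\ph)}{\det\cK(0)},\qquad
\mu=-\frac14\int_{-\infty}^\infty\frac{d\nu}{2\pi}\Bigl[Z+\half\,\partial_m\ln\det\cK\Bigr].
\end{equation}
The region of very small $\nu$ is examined in section~\ref{low}.

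Both terms in $\mu$ vanish at $\ph=0$. The quadratic Hamiltonian is then the same for all Potts states and has the full symmetry of the lattice~\cite{CHS92}. Inversion through a leg interchanges its ring and outer triangles, so $Z=0$. The tilt enters only through the couplings $(\bm n_i\cdot\bm n_j)x_ix_j$. Each ring triangle has one coupling $2m^2-1$ and two couplings $m$, whose derivatives add to zero at $m=-\half$. Since all bonds are equivalent, $\partial_m\ln\det\cK=0$.

\section{Collective coordinates}
\label{chan}

Suppose that a lattice symmetry carries each ring triangle into the next. This is a $60^\circ$ rotation for the hexagon, and a glide for a straight loop. Then $\cK$ separates into channels $k=2\pi j/\ell$. Put
\begin{equation}
t=2\cos k,\qquad c=2\cos(k/2),\qquad\rho=\sqrt{9+2\nu^2}.
\end{equation}
Each channel contains one loop mode $(x,y)$ and one leg mode $(X,Y)$. In the frame of the ring, the ring triangles contribute to $|Ru|^2$ the amount
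\begin{equation}
\label{ring}
|mc\,x+X|^2+(1-m^2)(2-t)|x|^2+|c\,y+Y|^2 .
\end{equation}

\subsection{Dependence on the angle}

Eliminating the loop mode leaves a $2\times2$ stiffness matrix $\Pi^r$ for the leg. Eliminating the rest of the lattice leaves a matrix $\Pi^o$. In its own frame, each is the sum of a diagonal matrix and a multiple of $\epsilon$. The two frames differ by the angle $\ph$, so the leg kernel is $K=O(\ph)\Pi^rO(\ph)^T+\Pi^o+\nu\epsilon$. Its determinant is
\begin{equation}
\det K(\ph)=\det K(0)+(\Pi^r_{xx}-\Pi^r_{yy})(\Pi^o_{xx}-\Pi^o_{yy})\sin^2\ph
\equiv\det K(0)\,(1+f_k\sin^2\ph).
\end{equation}

By eq.~(\ref{ring}), the eliminated loop mode has determinant $d=\nu^2+c^2[m^2c^2+(1-m^2)(2-t)]$, and
\begin{equation}
\Pi^r_{xx}-\Pi^r_{yy}=(1-m^2)(4-t^2)/d .
\end{equation}
Hence $f_k=0$ for $k=0$ and $k=\pi$. In the other channels, the product $f_k\det\cK_k(0)$ depends on $m$ only through the factor $1-m^2$. At $m=-\half$ this gives
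\begin{equation}
\label{dmf}
\partial_m\ln f_k=\tfrac43-T_k,\qquad T_k\equiv\partial_m\ln\det\cK_k(0).
\end{equation}

Next consider $Z$. The leg enters the energy of either side only through the transverse spin of the adjacent triangle. The transverse block of $\cal G$ on that triangle is therefore $\Pi-\Pi K^{-1}\Pi$, where all matrices are now written in a common frame. Using $\Pi^r+\Pi^o=K-\nu\epsilon$, the difference of the two traces becomes
\begin{equation}
\label{Zk}
Z_k=\frac1{2\nu}\tr\bigl[K^{-1}\{\Pi^r-\Pi^o,\epsilon\}\bigr].
\end{equation}
The anticommutator is a combination of $1$ and $\epsilon$, and does not depend on $\ph$. The trace then involves only the rotation-invariant part of the adjugate of $K$. Thus $Z_k\det K$ is independent of $\ph$, and
\begin{equation}
\label{Zphi}
Z_k(\ph)=\frac{Z_k(0)}{1+f_k\sin^2\ph}.
\end{equation}

Insert eqs.~(\ref{dmf}) and~(\ref{Zphi}) into eq.~(\ref{Emu}), and subtract the integrand at $\ph=0$, whose sum over channels vanishes. The result is
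\begin{align}
E(\ph)&=\frac1{2\pi}\sum_k\int_0^\infty d\nu\,\ln(1+f_k\sin^2\ph),\label{E}\\
\mu(\ph)&=-\frac1{2\pi}\sum_k\int_0^\infty d\nu\;w_k\,\frac{f_k\sin^2\ph}{1+f_k\sin^2\ph},
\qquad w_k=\tfrac13-\half Z_k(0)-\tfrac14T_k .\label{mu}
\end{align}
Averaging over $\ph$ gives the phase shift,
\begin{equation}
\label{delta}
\delta=\frac1{2\pi}\sum_k\int_0^\infty d\nu\;w_k\bigl[1-(1+f_k)^{-1/2}\bigr].
\end{equation}

\subsection{The coefficients}

Let $\cA$ be the adjacency matrix of the honeycomb lattice. Let $\Gamma_k(\xi)$ be the diagonal element of $(\xi-\cA)^{-1}$ in the normalized state with wave number $k$ on the ring triangles, and define $U$ and $V$ by
\begin{equation}
\label{UV}
\Gamma_k(\pm\rho)=V\pm U/\rho .
\end{equation}
Because the honeycomb lattice is bipartite, $k\to k+\pi$ reverses the signs of $t$ and $V$ and leaves $U$ unchanged. Appendix~\ref{appA} shows that
\begin{equation}
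\label{f}
f_k=\frac{9(4-t^2)}{4\nu^2}\Bigl[1+2tV-\Bigl(1+\frac3{\rho^2}\Bigr)U+(4-t^2)\Bigl(\frac{U^2}{\rho^2}-V^2\Bigr)\Bigr].
\end{equation}
In particular $f_{k+\pi}=f_k$, so $w_k$ may be replaced by its average over $k$ and $k+\pi$. From now on $w_k$ denotes this average, which is
\begin{equation}
\label{w}
w_k=\frac U2-2tV-\frac16+\frac{5(t^2-1)U}{2\rho^2}.
\end{equation}

\section{The soft modes}
\label{soft}

Near $\ph=0$ and $\ph=\pi$ the harmonic theory is insufficient. The modes with $\sum_{i\in\alpha}y_i=0$ on every triangle have zero frequency. Anharmonic terms give them amplitudes $y\sim s^{-1/3}$ and $x\sim s^{-2/3}$, and energies of order $Js^{2/3}$~\cite{Chu92,HC95}. Their Hamiltonian contains terms linear in the momenta, which could produce a further phase of order unity. We now show that they do not.

\subsection{A real soft-mode Hamiltonian}

We eliminate the stiff modes as in \cite{HC95,Hen09}. Write $\bm S_i/s=(1-y_i^2)^{1/2}(\bm n_i\cos x_i+\bm e_i^x\sin x_i)+y_i\bm e^y$, so that $x_i$ and $sy_i$ are canonically conjugate. Number the sites of a triangle so that $\bm n_{i+1}$ is $\bm n_i$ turned by $120^\circ$ about $\bm e^y$. To order $s^{-2/3}$, the in-plane part of $\bm L_\alpha/s$ is
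\begin{equation}
\sum_{i}\bigl(x_i\bm e^x_i-\half y_i^2\bm n_i\bigr)=\sum_i\bm e_i^x(x_i-a_i),\qquad
a_i=\frac{y_{i+1}^2-y_{i-1}^2}{2\sqrt3}.
\end{equation}
When $y_1+y_2+y_3=0$, the vector $a_i$ is a gradient:
\begin{equation}
a_i=\frac{\partial W_\alpha}{\partial y_i},\qquad
W_\alpha=\frac{(y_1-y_2)(y_2-y_3)(y_3-y_1)}{6\sqrt3}.
\end{equation}
Let $W_u$ and $W_d$ be the sums of $W_\alpha$ over up and down triangles. Let $P_u$ and $P_d$ project onto vectors that sum to zero on every up triangle and on every down triangle, respectively. The in-plane energy is
\begin{equation}
\tfrac34Js^2\bigl[\,|P_u(x-\nabla W_u)|^2+|P_d(x-\nabla W_d)|^2\bigr].
\end{equation}

The soft space is the intersection of the ranges of $P_u$ and $P_d$. The parts of $P_ux$ and $P_dx$ orthogonal to it are therefore independent stiff variables, and can be shifted to absorb the corresponding parts of $\nabla W_u$ and $\nabla W_d$. The canonical transformation that does this changes the soft $x$ by $O(s^{-1/2}s^{-1/3})$, which is negligible. On the soft space there remains, with $W_\pm=\half(W_u\pm W_d)$ and $x=(i/s)\nabla$,
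\begin{equation}
\label{Hsoft}
H_{\rm soft}=\tfrac32Js^2\bigl[\,|x-\nabla W_+|^2+|\nabla W_-|^2\bigr]
=e^{-isW_+}\,\tfrac32J\bigl[-\nabla^2+s^2|\nabla W_-|^2\bigr]\,e^{isW_+}.
\end{equation}
The vector potential is a pure gauge. What is left is a real Schr\"odinger operator, whose imaginary-time propagator is positive. In the regions near $\ph=0$ and $\pi$, the soft modes thus affect the modulus of each instanton amplitude but add no relative phase. This holds for every Potts state.

\subsection{Low frequencies in the Gaussian theory}
\label{low}

The expansion in $\dot\ph$ that led to eq.~(\ref{Emu}) fails at frequencies $\nu^2\lesssim|\dot\ph|$. Only the null vectors of $R\epsilon R^T$ matter there, and we must check that they contribute no phase to eq.~(\ref{T}).

A null vector can be chosen on the up triangles alone, or on the down triangles alone. It lists the angular velocities of those triangles in a deformation that costs no energy. Along the loop, the up triangle of a leg is alternately a ring triangle and an outer triangle. The perturbation~(\ref{diag}), evaluated on a null vector, is therefore proportional to $\sum_l(-1)^l|u_l|^2$, where $u_l$ is the displacement of leg $l$.

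For $0<\ph<\pi$ this sum vanishes, because all such deformations move the legs equally. Indeed, the ring is stiff in the channel $k=\pi$. In the channels $k\neq0,\pi$ each side has just one soft direction, and the two directions differ by the angle $\ph$.

Near $\ph=0$ and $\pi$ the null space is larger, and the Gaussian theory on it is the linearization of eq.~(\ref{Hsoft}). The up and down triangle spins become $x\mp h(\tau)y$, where $h$ is the Hessian of $W_-$ on the path. Interchanging them reverses the sign of every commutator, and hence of $\cT$. The spectrum is again symmetric and there is no phase.

The lowest frequencies can therefore be omitted from the phase. In agreement with this, the integrand of eq.~(\ref{mu}) is bounded as $\nu\to0$.

\subsection{Size of the corrections}

The end regions have width $s^{-1/3}$, and the terms dropped from eq.~(\ref{Hsoft}) are smaller than those kept by that same factor.

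Between the end regions, the remaining soft modes displace the legs relative to each other only at second order, by $u\sim s^{-2/3}$. This changes the total $S^z$ of the loop, and hence the coefficient of $i\dot\ph$, by $O(su^2)=O(s^{-1/3})$. By symmetry, a term linear in $u$ could involve only the leg mode $k=\pi$, which does not couple to the loop spins because $c=0$. The soft displacements also change $\mu$ itself by $O(s^{-1/3})$. The error in $\delta$ is thus $O(s^{-1/3})$.

The modulus is more sensitive. An anharmonic energy $O(Js^{2/3})$, acting for a time $O(J^{-1}s^{-1/2})$, changes $\ln\Delta_0$ by $O(s^{1/6})$.

\section{Hexagon tunneling}
\label{hex}

For $\ell=6$ the channels with $f_k\neq0$ are $k=\pm\pi/3$ and $\pm2\pi/3$, and all four contribute equally. Take $t=1$, and let $G_j$ be the element of $(\rho-\cA)^{-1}$ between vertices $j$ steps apart on a honeycomb face. Then $U=\rho(G_0-G_2)$ and $V=G_1-G_3$. In Fourier space, with $\Phi=|1+e^{iq_1}+e^{iq_2}|^2$,
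\begin{equation}
\label{UVhex}
U=\rho^2\int\frac{d^2q}{(2\pi)^2}\frac{1-\cos q_1}{\rho^2-\Phi},\qquad
V=\int\frac{d^2q}{(2\pi)^2}\frac{1-\cos(q_1+q_2)}{\rho^2-\Phi}.
\end{equation}
At $\rho=3$ each integral is half a resistance of the triangular network of unit resistors. The first- and second-neighbor resistances are $1/3$ and $2\sqrt3/\pi-2/3$~\cite{AvS99}, so
\begin{equation}
\label{edge}
U=\tfrac32,\qquad V=V_0\equiv\frac{\sqrt3}\pi-\frac13\qquad(\nu=0).
\end{equation}
Eqs.~(\ref{f}) and~(\ref{w}) reduce to
\begin{equation}
\label{fw}
f=\frac{27}{4\nu^2}\Bigl[V(2-3V)-(U-1)\Bigl(1-\frac{3U}{\rho^2}\Bigr)\Bigr],\qquad
w=\frac U2-2V-\frac16 .
\end{equation}
These functions do not depend on the Potts labels outside the hexagon.

\subsection{The barrier}

The one-loop barrier of the infinite lattice is
\begin{equation}
\label{Ehex}
E(\ph)=\frac2\pi\int_0^\infty d\nu\,\ln(1+f\sin^2\ph).
\end{equation}
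As $\nu\to0$ one has $f\simeq\kappa^2/\nu^2$, with
\begin{equation}
\label{kappa}
\kappa^2=\tfrac{27}4(3V_0-\half)(\half-V_0),\qquad\kappa=0.5414 .
\end{equation}
A small rotation thus lifts exactly four soft modes, each to the frequency $\kappa Js|\ph|$, and $E\simeq2\kappa|\ph|$.

Eq.~(\ref{Hsoft}) provides an independent check. About the configuration $y_l=(-1)^l\sqrt3\,\ph/2$ on the hexagon, the quadratic part of $W_-$ is $\pm\half\ph\sum_l(-1)^ly_ly_{l+1}$. It couples $k$ to $k+\pi$ with strength $|\ph\sin k|$. The weight of the loop mode $k$ in the soft space is $1+c^2\Gamma_k(-3)$, which equals $3V_0-\half$ for $k=\pi/3$ and $\half-V_0$ for $k=2\pi/3$. The frequencies are $3Js$ times the moduli of the eigenvalues of the Hessian, and this reproduces eq.~(\ref{kappa}).

The barrier height is $0.92Js$, or $0.15Js$ per spin (appendix~\ref{appC}). The estimate of \cite{vDH93} is $1.6Js$, and the numerical fit of \cite{CR11} for short loops is $0.14Js$ per spin.

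\subsection{The tunnel splitting}

The real part of the instanton action of eq.~(\ref{Leff}) is $\sigma\sqrt s$, and the phase shift follows from eq.~(\ref{delta}):
\begin{equation}
\label{consts}
\sigma=\int_0^\pi d\ph\,\sqrt{3E(\ph)}\simeq4.06,\qquad
\delta=\frac2\pi\int_0^\infty d\nu\;w\,\bigl[1-(1+f)^{-1/2}\bigr]\simeq0.044 .
\end{equation}
Appendix~\ref{appB} proves, without using these numerical values, that $f>0$, $w>0$ and $0<\delta<1/3$. We arrive at our main result:
\begin{equation}
\label{main}
\Delta=\Delta_0(s)\,\bigl|\cos\pi\bigl(3s+\delta+O(s^{-1/3})\bigr)\bigr|,\qquad
\ln\frac{\Delta_0}J=-\sigma\sqrt s+O(s^{1/6}).
\end{equation}
The interference factor tends to $\cos\pi\delta$ for integer $s$, and to $\sin\pi\delta\neq0$ for half-odd-integer $s$.

In $\Delta_0$, the spin enters only as a continuous parameter of the expansion, and $\Delta_0(s+\half)/\Delta_0(s)\to1$. The undetermined prefactor therefore drops out of the ratio, and for integer $n$
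\begin{equation}
\label{ratio}
\lim_{n\to\infty}\frac{\Delta(s=n+\half)}{\Delta(s=n)}=\tan\pi\delta\simeq0.14 .
\end{equation}
In \cite{vDH93,CR11} this ratio is zero.

\section{Interference for longer loops}
\label{line}

Every contractible AB-loop has $\ell=4n+2$ spins, so the classical phase predicts a cancellation for all of them when $s$ is half-odd-integer~\cite{vDH93}. To see how $\delta$ varies with length, we solve the case of a straight line of $\ell$ spins wrapped around an infinite cylinder. Here $\ell\geq4$ can be any even number.

On the honeycomb lattice the ring is now a zigzag chain, with legs leading alternately to the two neighboring chains. Let $F(\xi)$ be the Green's function of a half-cylinder at an outer triangle. Adding one chain to a half-cylinder reproduces it, so $F^{-1}=\xi-t^2/(\xi-F)$. This gives
\begin{equation}
\label{Fline}
F+\frac1F=\xi+\frac{1-t^2}\xi,\qquad|F|<1 .
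\end{equation}
With $\eta=\rho-F(\rho)$ one has $\Gamma_k(\pm\rho)=1/(\pm\eta-t)$. Appendix~\ref{appA} then gives
\begin{equation}
\label{fwline}
f_k=\frac{9(4-t^2)^2}{\nu^2p_+p_-(p_++p_-)^2},\qquad
w_k=\frac13-\frac{2(1-t^2)\eta/\rho+t^2}{\eta^2-t^2},
\end{equation}
where $p_\pm=[\rho^2-(t\pm1)^2]^{1/2}$.

Both functions are positive for $k\neq0,\pi$ (appendix~\ref{appB}). Hence $\delta>0$ for every such loop, and eq.~(\ref{delta}) gives
\begin{equation}
\lim_{\ell\to\infty}\frac\delta\ell=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\int_0^\infty\frac{d\nu}{2\pi}\,w_k\bigl[1-(1+f_k)^{-1/2}\bigr]>0 .
\end{equation}
The limit $s\to\infty$ is taken first. The phase shift is extensive, so for long straight loops the parity of $\ell s$ no longer decides whether the interference is constructive or destructive.

\section{Conclusion}

\subsection{Discussion: the role of the surrounding spins}

The cancellation is not exact even in the six-spin model of \cite{vDH93}. If the legs are frozen, eq.~(\ref{ring}) gives the frequencies $\omega_k^2=c^2[m^2c^2+(1-m^2)(2-t)]$, and only the tilt contributes to $\mu$:
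\begin{equation}
\mu_{\rm frozen}=-\frac18\sum_k\partial_m\omega_k=\frac12+\frac{\sqrt2}4-\frac1{2\sqrt{10}}\simeq0.70 .
\end{equation}
This is very different from the lattice average $-0.044$. Freezing the surrounding spins gives the correct moment of inertia, but not the correct phase. In the full lattice the symmetry of the Potts states makes $\mu$ vanish at $\ph=0$ and $\pi$, which explains why $\delta$ is small. No such symmetry operates in the non-coplanar states under the barrier, and the phase accumulates there.

It was concluded in \cite{vDH93} that, for half-odd-integer spin, the smallest tunneling event involves 24 spins. In \cite{CR11} the single-loop resonance term of the effective color model was set to zero for such spins. According to eq.~(\ref{ratio}), the hexagon term is present for both kinds of spin. A difference between them remains, but it is a factor of about seven in the amplitude.

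\subsection{Possible extensions}

The $O(s^{1/6})$ term and the prefactor in eq.~(\ref{main}) require the ground state of the anharmonic Hamiltonian~(\ref{Hsoft}), which we have not found. We have also not excluded competing paths on which several loops turn by large angles. Since the corrections fall off only as $s^{-1/3}$, our numbers should not be applied quantitatively to $s=1/2$ or $3/2$. Eq.~(\ref{Emu}) does not rely on the symmetry of the loop, and could be used to find $\delta$ for other shapes.

\subsection{Summary}

We have integrated out the spin waves of the infinite Kagom\'e lattice along the weathervane tunneling path. This gives the barrier~(\ref{Ehex}) and an additional Berry phase, which is strictly nonzero and is unaffected by the soft modes at leading order. As a result, the two instantons of a hexagon do not cancel for half-odd-integer spin.

\appendix

\section{Green's functions of the ring and its surroundings}
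\label{appA}

Here we derive eqs.~(\ref{f}), (\ref{w}) and~(\ref{fwline}). Throughout, $m=-\half$.

\subsection{Leg propagators}

Give each side half of the kinetic term of every leg, and let $M$ be diagonal, with entries $\half$ on the legs and $1$ on other spins. Let $N$ be the triangle--spin incidence matrix of one side, and put $\Lambda=N^TN$. A triangle contributes $(\sum y_i)^2+\frac32\sum x_i^2-\half(\sum x_i)^2$ to $|Ru|^2$. The stiffness matrices of the side are therefore $\Lambda$ for $y$ and $3M-\Lambda/2$ for $x$.

Expand in the $M$-normalized solutions of $\Lambda\psi=\lambda M\psi$. In a given channel, the leg propagator $G=(\Pi+\nu\epsilon/2)^{-1}$ is
\begin{equation}
G=\sum_\psi\frac{|\psi({\rm leg})|^2}{\nu^2+\lambda(3-\lambda/2)}
\begin{pmatrix}\lambda&-\nu\\ \nu&3-\lambda/2\end{pmatrix}.
\end{equation}
The denominator equals $\half[\rho^2-(\lambda-3)^2]$. Define $g(z)=\langle{\rm leg}|(zM-\Lambda)^{-1}|{\rm leg}\rangle$ and $g_\pm=\pm g(3\pm\rho)$. Partial fractions give
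\begin{equation}
\label{G}
G=\frac1\rho\begin{pmatrix}(3+\rho)g_++(3-\rho)g_-&-\nu(g_++g_-)\\[2pt] \nu(g_++g_-)&\half[(3-\rho)g_++(3+\rho)g_-]\end{pmatrix},
\qquad\det G=2g_+g_- .
\end{equation}

Let $F(\xi)$ be the diagonal element of $(\xi-\cA_{\rm side})^{-1}$ on the triangles adjacent to the legs. If $N'$ is $N$ without its leg columns, then $N'N'^T$ is $3+\cA_{\rm side}$ minus the projector onto those triangles. Eliminating the other spins at $z=3+\xi$ therefore gives $1/g=z/2-zF/(1+F)$. Hence
\begin{equation}
g_\pm=\frac{2r_\pm}{\rho\pm3},\qquad r_\pm=\frac{1+F(\pm\rho)}{1-F(\pm\rho)} .
\end{equation}
It follows that $G_{xx}-G_{yy}=-3b/(2\rho\nu^2)$, where
\begin{equation}
\label{b}
b=(\rho-1)(\rho+3)\,r_--(\rho+1)(\rho-3)\,r_+ .
\end{equation}

\subsection{The functions $f_k$ and $Z_k(0)$}

For $2\times2$ matrices, $\det K=\det(G^r+G^o)/(\det G^r\det G^o)$. Put $\Sigma_\pm=r^r_\pm+r^o_\pm$. Since $G$ is linear in $g_\pm$, eq.~(\ref{G}) gives $\det(G^r+G^o)=4\Sigma_+\Sigma_-/\nu^2$ at $\ph=0$. Therefore
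\begin{equation}
\label{fb}
f_k=\frac{9\,b^rb^o}{16\rho^2\nu^2\,\Sigma_+\Sigma_-},
\end{equation}
and eq.~(\ref{Zk}) becomes
\begin{equation}
\label{Zr}
Z_k(0)=\frac2\nu\,\frac{G^o_{yx}\tr G^r-G^r_{yx}\tr G^o}{\det(G^r+G^o)}
=\frac1\rho\Bigl(\frac{r^r_+}{\Sigma_+}-\frac{r^r_-}{\Sigma_-}\Bigr).
\end{equation}

For the ring, $F^r=1/(\xi-t)$. For the outside, $F^o=\xi-t-1/\Gamma_k(\xi)$. Thus
\begin{equation}
r^r=\frac{\xi-t+1}{\xi-t-1},\qquad
r^o=\frac{(\xi-t+1)\Gamma_k-1}{1-(\xi-t-1)\Gamma_k},\qquad
\frac1\Sigma=\half(\xi-t-1)[1-(\xi-t-1)\Gamma_k],
\end{equation}
and $b^r=4\rho(4-t^2)/[\rho^2-(t+1)^2]$. Substituting eq.~(\ref{UV}) into eq.~(\ref{fb}) gives eq.~(\ref{f}), while eq.~(\ref{Zr}) gives
\begin{equation}
\label{Z0}
Z_k(0)=1-U-(t^2-1)U/\rho^2+2tV .
\end{equation}

\subsection{The tilt term}

On the full lattice $NN^T=3+\cA$, and the $x$-propagator is $2N^T(\rho^2-\cA^2)^{-1}N$. The element of $(\xi-\cA)^{-1}$ between ring and outer triangles is $(\xi-t)\Gamma_k-1$. Hence
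\begin{equation}
\langle xx\rangle=2c^2U/\rho^2,\qquad\langle xX\rangle=2c\,[(1-t)U/\rho^2+V].
\end{equation}
Differentiating eq.~(\ref{ring}) with respect to $m$ gives
\begin{equation}
T_k=-2t\langle xx\rangle+2c\langle xX\rangle=4(2+t)\bigl[(1-2t)U/\rho^2+V\bigr].
\end{equation}
Its average over $k$ and $k+\pi$ is $8(1-t^2)U/\rho^2+4tV$. Together with eq.~(\ref{Z0}), this gives eq.~(\ref{w}).

For the straight loop, eq.~(\ref{Fline}) gives $(r^o_+)^2=[(\rho+1)^2-t^2]/[(\rho-1)^2-t^2]$ and $r^o_-=1/r^o_+$. It follows that $r^r_\pm=(p_-/p_+)\,r^o_\pm$, and so $Z_k(0)=0$. Eq.~(\ref{fb}) and the averaged $T_k$, with $U=\rho\eta/(\eta^2-t^2)$ and $V=t/(\eta^2-t^2)$, then give eq.~(\ref{fwline}).

\section{Bounds on the phase shift}
\label{appB}

{\em Theorem:} Let $\nu>0$. The hexagon functions~(\ref{fw}) satisfy $0<f<2/\nu^2$ and $1/20<w\leq13/36$, and consequently $0<\delta<1/3$. The straight-loop functions~(\ref{fwline}) are positive for $k\neq0,\pi$.

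{\em Proof:} Put $\zeta=\rho^{-2}$, so that $0<\zeta<1/9$. We repeatedly use the fact that a power series in $\zeta$ with non-negative coefficients, beginning at order $\zeta^n$, is at most $(9\zeta)^n$ times its value at $\zeta=1/9$.

\subsection{Bounds on $w$, and the upper bound on $f$}

By eq.~(\ref{UVhex}), the series $U=1+2\zeta+7\zeta^2+\cdots$ and $V=\zeta+3\zeta^2+\cdots$ have non-negative coefficients. With eq.~(\ref{edge}), this gives
\begin{equation}
1+2\zeta+7\zeta^2\leq U\leq1+\tfrac92\zeta,\qquad
\zeta\leq V\leq\zeta+8.7\zeta^2,\qquad V<0.218 .
\end{equation}
Therefore
\begin{equation}
\tfrac1{20}<\tfrac13-\zeta-13.9\zeta^2\leq w\leq\tfrac13+\tfrac14\zeta\leq\tfrac{13}{36}.
\end{equation}
Also $(U-1)(1-3\zeta U)\geq0$, so that $\nu^2f\leq\frac{27}4V(2-3V)<2$.

\subsection{Positivity of $f$}

In the channel $k=\pi/3$, put $F_1=F^o(\rho)$ and $F_2=-F^o(-\rho)$. These are the averages of $1/(\rho\mp\lambda)$ over a spectral probability measure on $[-3,3]$. Its first moment is $0$ and its second moment is $2$, because each outer triangle has two neighbors outside the ring and no two outer triangles are adjacent or share a neighbor.

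Both $F_1$ and $F_2$ decrease with $\rho$, and by Jensen's inequality both are at least $1/\rho$. At $\rho=3$,
\begin{equation}
F_1=2-\frac1{\half+V_0}<0.61,\qquad F_2=4-\frac1{\half-V_0}<0.455 .
\end{equation}
Hence $r^o_\pm>0$, and by eq.~(\ref{fb}) $f$ has the sign of $b^o$. By eq.~(\ref{b}), $b^o>0$ is equivalent to
\begin{equation}
\frac{F_1+F_2}{1+F_1F_2}<\frac{2\rho}{\rho^2-3}.
\end{equation}

Since $F_1F_2\geq\zeta$, it suffices to show that $S\equiv\half\rho(F_1+F_2)$ is less than $(1+\zeta)/(1-3\zeta)$. The series $S=1+2\zeta+\cdots$ contains only even moments, so its coefficients are non-negative. It is less than $1.6$ at $\zeta=1/9$, and therefore $S\leq1+2\zeta+30.6\zeta^2$. On the other hand, $(1+\zeta)/(1-3\zeta)>1+4\zeta+12\zeta^2+36\zeta^3$. The difference of these two polynomials is $\zeta(2-18.6\zeta+36\zeta^2)$, which is positive for $0<\zeta<1/9$. Hence $f>0$.

\subsection{Bounds on $\delta$}

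The integrand for $\delta$ in eq.~(\ref{consts}) is positive. Using $\int_0^\infty[1-(1+a^2/\nu^2)^{-1/2}]\,d\nu=a$ for $a>0$, we obtain
\begin{equation}
0<\delta<\frac2\pi\cdot\frac{13}{36}\cdot\sqrt2<\frac13 .
\end{equation}

\subsection{Straight loops}

The positivity of $f_k$ is evident from eq.~(\ref{fwline}). Since $0<F(\rho)<1$, we have $\eta>2$ and $2/3<\eta/\rho<1$. The condition $w_k>0$ is then
\begin{equation}
\eta^2>4t^2+6(1-t^2)\,\eta/\rho .
\end{equation}
If $t^2\geq1$, the right-hand side is at most $4$, which is less than $\eta^2$. If $t^2<1$, it is at most $6$. In that case eq.~(\ref{Fline}) gives $F+1/F>3$, so $F<0.4$ and $\eta^2>6.7$. This completes the proof.

\section{Numerical values}
\label{appC}

The constants in eq.~(\ref{consts}) were evaluated by hand from table~\ref{tab}. The function $U$ equals $[\rho^2-(\rho^2-9)\rho G_0]/6$, where $G_0$ is a complete elliptic integral. The series for $V$ is $\zeta+3\zeta^2+13\zeta^3+69\zeta^4+411\zeta^5+2633\zeta^6+\cdots$. With $v=9\zeta$, it converges rapidly once its logarithmic part is separated:
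\begin{equation}
V=\frac{3\sqrt3}{8\pi}\Bigl[1+\frac{1-v}v\ln(1-v)\Bigr]+0.00774\,v+0.00258\,v^2+0.00060\,v^3+0.00018\,v^4+\cdots .
\end{equation}

\begin{table}[h]
\caption{The hexagon functions of eqs.~(\ref{UVhex}) and~(\ref{fw}).}
\label{tab}
\begin{tabular}{c|cccc}
\hline
$\nu$&$U$&$V$&$\nu^2f$&$w$\\ \hline
0&1.5000&0.2180&0.2931&0.1473\\
0.25&1.4658&0.2055&0.2898&0.1553\\
0.5&1.4086&0.1833&0.2633&0.1709\\
0.75&1.3495&0.1595&0.2221&0.1891\\
1&1.2957&0.1369&0.1782&0.2073\\
1.25&1.2493&0.1169&0.1387&0.2242\\
1.5&1.2105&0.0997&0.1062&0.2392\\
2&1.1521&0.0731&0.0614&0.2631\\
2.5&1.1127&0.0548&0.0360&0.2802\\
3&1.0858&0.0420&0.0218&0.2923\\
3.5&1.0670&0.0329&0.0137&0.3010\\ \hline
\end{tabular}
\end{table}

For large $\nu$, $f\simeq27/(2\nu^2\rho^4)$ and $w\to1/3$. Simpson's rule gives $0.0668$ and $0.0028$ for the integral in $\delta$ over $[0,1.5]$ and $[1.5,3.5]$, and the tail adds $0.0001$. Hence $\delta\simeq(2/\pi)(0.0697)\simeq0.044$.

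For the barrier we subtract $\ln(1+\kappa^2\sin^2\ph/\nu^2)$, which can be integrated exactly, and treat the remainder in the same way. This gives $E(\pi/2)\simeq0.92$ and $E(\ph)\simeq1.083\,|\sin\ph|-0.17\sin^2\ph$, from which $\sigma\simeq4.06$.

\end{document}
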